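\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title[The stationary SKT model with many species]
{Uniform bounds and the full cross-diffusion limit for the
stationary SKT model with arbitrarily many species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady states of the Shigesada-Kawasaki-Teramoto competition model with $n$ species. For $n=2$, Kuto bounded them independently of the two cross-diffusion coefficients, provided that these are comparable, and derived limiting systems. We prove a uniform Lipschitz bound for every $n$, assuming that the coefficients $\alpha_{ij}$ and $\alpha_{ji}$ of each pair are comparable. In dimensions $N\le 3$ nothing more is needed. In higher dimensions it suffices that detailed balance holds, or that all cross-diffusion coefficients are comparable and dominate self-diffusion. As a consequence, strong repulsion along odd cycles rules out patterns. When all cross-diffusion coefficients tend to infinity at a common rate $k$, generically only two species persist in a nonconstant steady state. The others are of order $1/k$, but they still enter the limiting system.
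\end{abstract}
\maketitle

\section{Introduction}
We consider positive solutions $U=(u_1,\dots,u_n)\in C^2(\Ob)^n$, $n\ge2$, of the elliptic system
\begin{equation}\label{SKT}
\begin{cases}
\Delta\Bigl[\Bigl(d_i+\displaystyle\sum_{j=1}^n\alpha_{ij}u_j\Bigr)u_i\Bigr]+f_i(U)=0&\text{in }\Omega,\\
\partial_\nu u_i=0&\text{on }\partial\Omega,
\end{cases}
\qquad i=1,\dots,n,
\end{equation}
where
\[
f_i(U):=u_ir_i(U),\qquad r_i(U):=a_i-\sum_{j=1}^nb_{ij}u_j .
\]
Here $\Omega\subset\R^N$ is a smooth bounded domain with outer unit normal $\nu$. The unknown $u_i$ is the density of the $i$-th of $n$ competing species, which has random diffusion rate $d_i$, growth rate $a_i$ and competition rates $b_{ij}$. The coefficient $\alpha_{ij}\ge0$ measures how strongly species $i$ avoids species $j$. It describes cross-diffusion if $i\ne j$ and self-diffusion if $i=j$. Shigesada, Kawasaki and Teramoto \cite{SKT} introduced the two-species model to explain spatial segregation. By the strong maximum principle, a nonnegative solution becomes positive once the absent species are deleted.

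Much of what is known about the two-species problem comes from letting cross-diffusion tend to infinity. The main obstacle in this approach is to find a bound that does not deteriorate in the limit. The general estimate of Lou and Ni \cite{LN1} grows linearly with the coefficients. In \cite{LN2} they obtained a uniform bound for $N\le3$, with $\alpha_{12}$ arbitrary and $\alpha_{21}$ small, and derived two limiting systems. See \cite{KW} for recent work on that regime. Kan-on \cite{Ka} studied formally the case where both coefficients are large, and Kuto made the stationary limit rigorous.

\begin{thm}[\cite{Ku1}]\label{Kthm}
Let $n=2$, $\alpha_{11}=\alpha_{22}=0$ and $\eta\le\alpha_{12}/\alpha_{21}\le1/\eta$ for some $\eta>0$. Then the solutions of \eqref{SKT} have an $L^\infty$ bound independent of $\alpha_{12}$ and $\alpha_{21}$. If $\alpha_{12},\alpha_{21}\to\infty$ and $\alpha_{12}/\alpha_{21}\to\sigma$, then along a subsequence $u_1u_2$ tends to a constant and $d_1u_1-\sigma d_2u_2$ tends to a solution of a scalar semilinear equation.
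\end{thm}

The limiting equation is analyzed in \cite{Ku2}, and the Dirichlet problem in \cite{IKS}. For $n\ge3$, Lou, Mart\'{\i}nez and Ni \cite{LMN} studied patterns created by cross-diffusion among three species. The time-dependent problem has global weak solutions under the \emph{detailed balance} condition
\begin{equation}\label{DB}
\pi_i\alpha_{ij}=\pi_j\alpha_{ji}\quad(1\le i,j\le n)\qquad\text{for some }\pi_1,\dots,\pi_n>0
\end{equation}
and in some other cases \cite{CDJ,CJW}. To our knowledge, however, neither the uniform bound nor the limit in Theorem \ref{Kthm} has been obtained for three or more species.

Our aim is to answer both questions. Throughout the paper we assume that, for some $\eta\in(0,1)$ and all $i,j$,
\begin{equation}\label{H}
\eta\le d_i,\,a_i,\,b_{ii}\le1/\eta,\qquad 0\le b_{ij}\le1/\eta,\qquad 0\le\eta\,\alpha_{ij}\le\alpha_{ji}.
\end{equation}
The last condition compares only the two coefficients belonging to one pair. Different pairs may interact with unrelated strengths, or not at all.

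\begin{thm}\label{bdthm}
Assume \eqref{H} and one of the following conditions:
\begin{enumerate}[(a)]
\item the detailed balance condition \eqref{DB} holds;
\item $\eta\max_{i,j}\alpha_{ij}\le\min_{i\ne j}\alpha_{ij}$;
\item $N\le3$.
\end{enumerate}
Then there is $C=C(n,\eta,\Omega)$ such that every positive solution of \eqref{SKT} satisfies
\[
\|u_i\|_\infty+\|\nabla u_i\|_\infty+\alpha_{ij}\|\nabla(u_iu_j)\|_\infty\le C\qquad(1\le i,j\le n).
\]
\end{thm}

For $n=2$, condition (a) follows from \eqref{H}. We thus recover the bound of Theorem \ref{Kthm} and allow any self-diffusion, although our constant, unlike Kuto's, depends on $\Omega$. We do not know whether the bound holds under \eqref{H} alone when $N\ge4$.

The proof builds on the key idea of \cite{Ku1}. There the maximum principle is applied not to the \emph{diffusion potentials} $\phi_i=(d_i+\sum_j\alpha_{ij}u_j)u_i$, which are large, but to the densities, and the equations are combined so that the large coefficients cancel. This works because, for two species, the level lines of $u_1$ and $u_2$ are straight in the $(\phi_1,\phi_2)$-plane. For three species the level surfaces are curved. The equation for $u_1$ then contains $\nabla u_2\cdot\nabla u_3$, which has no sign at a maximum point of $u_1$.

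We therefore look for other functions of the potentials that control the densities, obey a maximum principle and do not feel the large coefficients. In case (b) a linear combination is enough. In case (a) we use a convex function, as in the theory of invariant sets \cite{We}. It has the form of the free energy of a mass-action system \cite{HJ}. Used directly, it leaves logarithms of the coefficients in the estimate. We remove them by replacing $(\alpha_{ij})$ with an array of controlled size that reproduces the given solution up to a bounded error. This step resembles the coefficient reduction of Frank and Tardos \cite{FT} and rests on Hoffman's lemma \cite{Ho}.

The first consequence of Theorem \ref{bdthm} has no counterpart for two species without self-diffusion.

\begin{thm}\label{oddthm}
Under the assumptions of Theorem \ref{bdthm} there is $C_*=C_*(n,\eta,\Omega)$ with the following property. Given a positive solution $U$, form a graph on $\{1,\dots,n\}$ by joining $i$ and $j$ whenever $\alpha_{ij}\|u_iu_j\|_\infty\ge C_*$. If each connected component contains a cycle of odd length (a loop counts as one), then $U$ is constant.
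\end{thm}

Next we consider the \emph{full cross-diffusion limit}
\begin{equation}\label{full}
\alpha_{ii}=0,\qquad \alpha_{ij}=k\gamma_{ij}\quad(i\ne j),\qquad k\to\infty,
\end{equation}
where the $\gamma_{ij}>0$ are fixed and need not satisfy detailed balance. Set $\sigma:=\gamma_{12}/\gamma_{21}$. For positive functions $u,v$ and constants $\zeta_3,\dots,\zeta_n\ge0$, write $V:=(u,v,0,\dots,0)$ and
\begin{equation}\label{wdef}
g_j:=\gamma_{j1}u+\gamma_{j2}v,\qquad
w:=d_1u-\sigma d_2v+\sum_{j=3}^n\zeta_j\,\frac{\gamma_{1j}u-\sigma\gamma_{2j}v}{g_j}.
\end{equation}
The limiting system, in which $\tau>0$ is a constant, is
\begin{equation}\label{LS}
\begin{cases}
\Delta w+f_1(V)-\sigma f_2(V)=0,\qquad uv=\tau&\text{in }\Omega,\\
\partial_\nu w=0&\text{on }\partial\Omega,\\[1mm]
\displaystyle\int_\Omega f_1(V)=0,\qquad\int_\Omega\frac{r_j(V)}{g_j}=0\quad(3\le j\le n).
\end{cases}
\end{equation}
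Each fraction in \eqref{wdef} increases with $u/v$. Hence $dw/du>0$ along $uv=\tau$, and \eqref{LS} is a scalar equation with $n-1$ integral constraints.

\begin{thm}\label{limthm}
Let $n\ge3$, and let $U^k$ be nonconstant positive solutions of \eqref{SKT}, \eqref{full} along a sequence $k\to\infty$. The coefficients $a_i,b_{ij}$ may depend on $k$, provided that they converge and satisfy \eqref{H}. After passing to a subsequence and renumbering the species, one of the following holds, with uniform convergence on $\Ob$:
\begin{enumerate}[(i)]
\item $U^k$ tends to a constant vector $U^*$ that has a zero component and satisfies $r_i(U^*)=0$ for all $i$;
\item there is a solution $(u,v,\tau,\zeta_3,\dots,\zeta_n)$ of \eqref{LS}, with $u$ nonconstant, such that
\[
u_1^k\to u,\qquad u_2^k\to v,\qquad k\,u_j^k\to\zeta_j/g_j\quad(3\le j\le n).
\]
\end{enumerate}
\end{thm}

Alternative (i) is exceptional. It is impossible if $B=(b_{ij})$ is invertible and $B^{-1}(a_1,\dots,a_n)^{T}$ has no zero entry. Generically, then, strong mutual avoidance sustains a pattern of only two abundant species. This contrasts with strong competition, under which many species can divide a habitat \cite{CTV}. The rare species cannot simply be discarded: they change the diffusion term in \eqref{LS}, and each adds a constraint.

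Section 2 proves Theorem \ref{bdthm}, and Section 3 proves Theorems \ref{oddthm} and \ref{limthm}. Section 4 shows that alternative (ii) occurs with any prescribed $\zeta_j>0$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\bar w$ for the mean value of $w$. In Section 2 and in the proof of Theorem \ref{oddthm}, the positive constants $C$ and $c$ depend only on $n$, $\eta$ and $\Omega$.

\section{Uniform bounds for steady states}
We start with some standard facts about the Neumann problem.

\begin{lem}\label{MP}
Let $w\in C^2(\Ob)$ satisfy $\partial_\nu w=0$ on $\partial\Omega$.
\begin{enumerate}[(i)]
\item If $w$ has a local maximum at $x_0\in\Ob$, then $\Delta w(x_0)\le0$.
\item If $-\Delta w\le K$ for a constant $K\ge0$, then $\max w\le C(K+\|w\|_1)$.
\item For $q>\max\{1,N/2\}$,
\[
\|w-\bar w\|_1\le C\|\Delta w\|_1,\quad
\|w-\bar w\|_\infty\le C_q\|\Delta w\|_q,\quad
\|\nabla w\|_\infty\le C\|\Delta w\|_\infty .
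\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from Hopf's lemma, and (iii) from $L^q$ theory and duality. For (ii), let $S=(1-\Delta)^{-1}$ with the Neumann condition. Since $S$ preserves order and $S1=1$, we have $w\le K+Sw$. Iterating gives $w\le mK+S^mw$, and $S^m$ is bounded from $L^1$ to $L^\infty$ for $m>N/2$.
\end{proof}

Call an array $\kappa=(\kappa_{ij})$, $1\le i\le n$, $0\le j\le n$, \emph{admissible} if $\kappa_{i0}>0$ and $0\le\eta\kappa_{ij}\le\kappa_{ji}$ for $i,j\ge1$. Call it \emph{symmetric} if, in addition, $\kappa_{ij}=\kappa_{ji}$ for $i,j\ge1$. For $\theta\in\R^n$, with the convention $\theta_0=0$, put
\[
y^\kappa_{ij}(\theta):=\kappa_{ij}e^{\theta_i+\theta_j},\qquad
\Phi^\kappa(\theta):=\Bigl(\sum_{j=0}^ny^\kappa_{ij}(\theta)\Bigr)_{1\le i\le n}.
\]
The next lemma shows that each term of these sums is a Lipschitz function of $\Phi^\kappa$, however large $\kappa$ may be.

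\begin{lem}\label{lip}
If $\kappa$ is admissible, then for all $\theta,\theta'\in\R^n$ and all $i,j$,
\[
|y^\kappa_{ij}(\theta)-y^\kappa_{ij}(\theta')|\le C|\Phi^\kappa(\theta)-\Phi^\kappa(\theta')|.
\]
\end{lem}

\begin{proof}
Let $\delta$ denote the difference between the values at $\theta$ and at $\theta'$. Renumber so that $|\delta\theta_1|\ge\dots\ge|\delta\theta_n|$. For $j=0$ and for $j\ge i$, the number $\delta y_{ij}$ is zero or has the sign of $\delta\theta_i$. Let $S_i$ be the sum of $|\delta y_{ij}|$ over these $j$. For $1\le j<i$ we have $|\delta y_{ij}|\le\eta^{-1}|\delta y_{ji}|\le\eta^{-1}S_j$. Therefore
\[
S_i\le|\delta\Phi|+\eta^{-1}(S_1+\dots+S_{i-1}),
\]
and the claim follows by induction on $i$.
\end{proof}

Now let $U$ be a positive solution of \eqref{SKT}. We take $\kappa_{i0}=d_i$, $\kappa_{ij}=\alpha_{ij}$ and $\theta_i(x)=\log u_i(x)$, and write
\[
y_{i0}=d_iu_i,\qquad y_{ij}=\alpha_{ij}u_iu_j,\qquad\phi_i=\sum_{j=0}^ny_{ij},\qquad\Phi=(\phi_1,\dots,\phi_n).
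\]
Then $-\Delta\Phi=f:=(f_1,\dots,f_n)$ and $\partial_\nu\Phi=0$. By \eqref{H},
\begin{equation}\label{fest}
f_i\le\eta^{-1}u_i-\eta u_i^2,\qquad|f_i|\le Cu_i(1+|U|).
\end{equation}
We set $M:=\max\{2,\|u_1\|_\infty,\dots,\|u_n\|_\infty\}$.

\begin{lem}\label{pre}
There is a point $x_*\in\Omega$ such that
\begin{gather}
|U(x_*)|+\|U\|_2+\|f\|_1+\|\Phi-\Phi(x_*)\|_1\le C,\label{L1}\\
|y_{ij}(x)-y_{ij}(x_*)|\le CM^2\qquad\text{for all $i$, $j$ and $x\in\Ob$}.\label{osc}
\end{gather}
\end{lem}

\begin{proof}
Since $\int_\Omega f_i=0$, \eqref{fest} gives $\|U\|_2\le C$ and then $\|f\|_1\le C$. By Lemma \ref{MP}(iii), $\|\Phi-\bar\Phi\|_1\le C$. Choose $x_*$ where $|U|+|\Phi-\bar\Phi|$ does not exceed its mean value. This gives \eqref{L1}. Moreover $\|\Phi-\bar\Phi\|_\infty\le C\|f\|_\infty\le CM^2$, so \eqref{osc} follows from Lemma \ref{lip}.
\end{proof}

The following lemma is the main tool for case (a). For a symmetric array $\kappa$, let $I$ be the set of pairs $\iota=(i,j)$ with $\kappa_{ij}>0$ and either $j=0$ or $j\ge i$. Put $e_\iota=e_i+e_j$, where $e_1,\dots,e_n$ is the standard basis of $\R^n$ and $e_0=0$. Thus $y_\iota^\kappa(\theta)=\kappa_\iota\exp(e_\iota\cdot\theta)$.

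\begin{lem}\label{comp}
Let $\kappa$ be symmetric, $R\ge2$ and $\theta^*\in\Theta\subset\R^n$. Suppose that
\[
|y^\kappa_\iota(\theta)-y^\kappa_\iota(\theta^*)|\le R\qquad(\iota\in I,\ \theta\in\Theta).
\]
Put $\rho_\iota:=1+y^\kappa_\iota(\theta^*)$ and $T:=\log(2R)$. Then there is a symmetric array $\hat\kappa$, with the same zero entries as $\kappa$, such that
\begin{enumerate}[(i)]
\item $|\log(\hat\kappa_\iota/\rho_\iota)|\le C(n)T$ for all $\iota\in I$;
\item for each $\theta\in\Theta$ there is $\theta'\in\R^n$ with $|y^{\hat\kappa}_\iota(\theta')-y^\kappa_\iota(\theta)|\le2$ for all $\iota\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two facts on linear inequalities. The first is Farkas' lemma \cite{Sc}: for $J\subset I$, the system
\[
e_\iota\cdot\theta'=s_\iota\quad(\iota\notin J),\qquad e_\iota\cdot\theta'\le s_\iota\quad(\iota\in J)
\]
is solvable if and only if $z\cdot s\ge0$ for all $z$ in the cone
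\[
\mathcal K_J:=\Bigl\{z\in\R^I:\ \sum_\iota z_\iota e_\iota=0,\ \ z_\iota\ge0\text{ for }\iota\in J\Bigr\}.
\]
The second is Hoffman's lemma \cite{Ho}: if a finite system $\mathsf A\ell\le\mathsf b$ is solvable, then it has a solution with $|\ell|\le H\max_p\max\{-\mathsf b_p,0\}$, where $H$ depends only on $\mathsf A$.

Each $\mathcal K_J$ is finitely generated. Fix a finite set $Z$ of vectors with $\sum_\iota|z_\iota|=1$ that contains a set of generators of every $\mathcal K_J$. Put $\ell_\iota:=\log(\kappa_\iota/\rho_\iota)$ and consider the system
\begin{equation}\label{hoff}
z\cdot\hat\ell\le\max\{z\cdot\ell,\,-T\}\qquad(z\in Z).
\end{equation}
It is solved by $\ell$, and its right-hand sides are at least $-T$. Hence it has a solution with $|\hat\ell|\le HT$. There are only finitely many possible sets $I$, so $H$ depends only on $n$. Define $\hat\kappa_\iota:=\rho_\iota\exp\hat\ell_\iota$. Then (i) holds.

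Fix $\theta\in\Theta$ and put
\[
\xi_\iota:=\log\bigl(y^\kappa_\iota(\theta)/\rho_\iota\bigr)=\ell_\iota+e_\iota\cdot\theta,\qquad
\beta_\iota:=\max\{\xi_\iota,-T\},\qquad J:=\{\iota:\xi_\iota<-T\}.
\]
Since $y^\kappa_\iota(\theta)\le(1+R)\rho_\iota$, we have $|\beta_\iota|\le T$. For $z\in Z\cap\mathcal K_J$ it follows that
\[
z\cdot\ell=z\cdot\xi\le z\cdot\beta\qquad\text{and}\qquad-T\le z\cdot\beta .
\]
By \eqref{hoff}, $z\cdot(\beta-\hat\ell)\ge0$. Farkas' lemma now gives $\theta'$ such that $\hat\ell_\iota+e_\iota\cdot\theta'$ equals $\xi_\iota$ for $\iota\notin J$ and is at most $-T$ for $\iota\in J$.

For $\iota\notin J$ this means $y^{\hat\kappa}_\iota(\theta')=y^\kappa_\iota(\theta)$. For $\iota\in J$ both numbers lie in $[0,\rho_\iota/(2R)]$. In that case
\[
\rho_\iota\le1+R+y^\kappa_\iota(\theta)\le2R+\rho_\iota/2,
\]
so $\rho_\iota/(2R)\le2$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bdthm}]
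Lemma \ref{lip} and Lemma \ref{MP}(iii) give
\begin{equation}\label{grad}
\|\nabla y_{ij}\|_\infty\le C\|\nabla\Phi\|_\infty\le C\|f\|_\infty\qquad(1\le i\le n,\ 0\le j\le n).
\end{equation}
It is therefore enough to show that $M\le C$.

\smallskip
\emph{Case (a).} Join $i$ and $j$ when $\alpha_{ij}>0$, and normalize the $\pi_i$ so that their maximum on each connected component is $1$. By \eqref{H}, $\pi_i\ge\eta^n$. After multiplying the $i$-th equation by $\pi_i$ and decreasing $\eta$, we may assume that $\kappa$ is symmetric. By \eqref{osc}, Lemma \ref{comp} applies with $\Theta=\theta(\Ob)$, $\theta^*=\theta(x_*)$ and $R=CM^2\ge M$. Note that $1\le T\le C\log M$.

The map $\Phi^{\hat\kappa}$ is the gradient of
\[
\Psi(\vartheta):=\sum_{i=1}^ny_{i0}^{\hat\kappa}(\vartheta)+\frac12\sum_{i,j=1}^ny_{ij}^{\hat\kappa}(\vartheta).
\]
The Hessian of $\Psi$ is positive definite, and $\Psi(\vartheta)-P\cdot\vartheta$ is coercive for each $P\in(0,\infty)^n$. Hence $\nabla\Psi$ is a diffeomorphism of $\R^n$ onto $(0,\infty)^n$. With $\mathbf 1=(1,\dots,1)$, define $\hat\theta\in C^2(\Ob)^n$ and $\hat y_{ij}$ by
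\[
\nabla\Psi(\hat\theta(x))=\Phi(x)+\mathbf 1,\qquad\hat y_{ij}(x):=y^{\hat\kappa}_{ij}(\hat\theta(x)).
\]
Lemma \ref{comp}(ii), together with Lemma \ref{lip} for $\hat\kappa$, shows that
\begin{equation}\label{close}
|\hat y_{ij}(x)-y_{ij}(x)|\le C\qquad\text{on }\Ob.
\end{equation}

We claim that
\begin{equation}\label{log}
|\hat\theta(x)|\le CT\qquad\text{on }\Ob.
\end{equation}
By Lemma \ref{comp}(i), $\hat\kappa_{i0}\ge e^{-CT}$, while $\hat\kappa_{i0}e^{\hat\theta_i}=\hat y_{i0}\le CM$. Thus $\hat\theta_i\le CT$. Using this and Lemma \ref{comp}(i) again, we get
\[
1+\phi_i(x)=e^{\hat\theta_i}\sum_{j=0}^n\hat\kappa_{ij}e^{\hat\theta_j}
\le e^{\hat\theta_i+CT}\sum_{j=0}^n\bigl(1+y_{ij}(x_*)\bigr)
\le CR\,e^{\hat\theta_i+CT}\bigl(1+\phi_i(x)\bigr).
\]
Hence $\hat\theta_i\ge-CT$, which proves \eqref{log}.

Put $\lambda(x):=\hat\theta(x)-\hat\theta(x_*)$ and
\[
W(x):=\lambda(x)\cdot\nabla\Psi(\hat\theta(x))-\Psi(\hat\theta(x))+\Psi(\hat\theta(x_*)).
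\]
By convexity, $0\le W\le\lambda\cdot(\Phi-\Phi(x_*))$. So \eqref{L1} and \eqref{log} give
\begin{equation}\label{W1}
\|W\|_1\le CT.
\end{equation}
Each term of $\Psi$ is convex and makes a nonnegative contribution to $W$. With $s=\hat y_{i0}(x)$ and $s_*=\hat y_{i0}(x_*)$, the term $y_{i0}^{\hat\kappa}$ contributes
\[
s\log(s/s_*)-s+s_*\ge s-(e-1)s_*.
\]
Since $s_*\le C$ by \eqref{L1} and \eqref{close}, we obtain
\begin{equation}\label{W2}
u_i\le C(1+W)\qquad\text{on }\Ob.
\end{equation}

Differentiation gives $\nabla W=\sum_i\lambda_i\nabla\phi_i$. Hence $\partial_\nu W=0$ and
\[
-\Delta W=\lambda\cdot f-\sum_{p=1}^N\partial_p\hat\theta\cdot\Psi''(\hat\theta)\,\partial_p\hat\theta\le\lambda\cdot f .
\]
Note that $\lambda_i=\log(\hat y_{i0}(x)/\hat y_{i0}(x_*))$. By \eqref{fest} and \eqref{close}, there is a constant $C_1$ such that $\lambda_i\ge1$ and $f_i\le-\eta u_i^2/2$ wherever $u_i\ge C_1$. Where $u_i<C_1$, we have $|\lambda_if_i|\le CT(1+|U|)$. Therefore
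\[
-\Delta W\le CT(1+|U|)-\frac\eta2|U|^2\le CT^2 .
\]
Lemma \ref{MP}(ii) and \eqref{W1} yield $W\le CT^2$. By \eqref{W2}, $M\le C(\log M)^2$, and so $M\le C$.

\smallskip
\emph{Case (b).} Put $k:=\min_{i\ne j}\alpha_{ij}$. Apply Lemma \ref{MP}(ii) to $\phi_i-\bar\phi_i$. With \eqref{fest} and \eqref{L1}, this gives
\[
\phi_i\le\bar\phi_i+C\le C(1+k).
\]
If $k\le1$ we are done. Let $k>1$. Then
\begin{equation}\label{prod}
y_{ij}\le Ck\quad\text{for all }i,j,\qquad u_iu_j\le C\quad\text{for }i\ne j.
\end{equation}
Suppose that $M$ is large, and renumber so that $M=u_1(x_0)$. Put $\varepsilon:=\eta^2/(4n^2)$. We distinguish two cases and reach a contradiction in each.

Suppose first that $y_{jl}(x_0)>\varepsilon M$ for some $j,l\ge2$. We have
\begin{equation}\label{tri}
y_{jl}=\frac{\alpha_{jl}}{\alpha_{1j}\alpha_{1l}}\,\frac{y_{1j}\,y_{1l}}{u_1^2},
\end{equation}
and the constant factor is at most $1/(\eta k)$. Hence $y_{1j}y_{1l}\ge ckM^3$ at $x_0$. By \eqref{prod}, both $y_{1j}(x_0)$ and $y_{1l}(x_0)$ are at least $cM^3$. By \eqref{osc}, their values at $x_*$ are at least half as large. Since $u_1(x_*)\le C$, \eqref{tri} gives $y_{jl}(x_*)\ge cM^2y_{jl}(x_0)$. Thus
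\[
y_{jl}(x_*)-y_{jl}(x_0)\ge(cM^2-1)\varepsilon M,
\]
which contradicts \eqref{osc} for large $M$.

Suppose next that $y_{jl}(x_0)\le\varepsilon M$ for all $j,l\ge2$. With $c_j:=\alpha_{1j}/\alpha_{j1}\in[\eta,1/\eta]$, the cross-diffusion terms involving species $1$ cancel in
\begin{equation}\label{w1}
w_1:=\phi_1-\sum_{j\ge2}c_j\phi_j
=d_1u_1+\alpha_{11}u_1^2-\sum_{j\ge2}c_jd_ju_j-\sum_{j,l\ge2}c_jy_{jl}.
\end{equation}
By \eqref{prod} and the choice of $\varepsilon$, we have $w_1(x_0)\ge d_1M/2+\alpha_{11}M^2$ for large $M$. At a maximum point $x_1$ of $w_1$, therefore, $u_1\ge M/2$, and $u_j\le C/M$ for $j\ge2$. By \eqref{fest},
\[
\Delta w_1(x_1)=-f_1+\sum_{j\ge2}c_jf_j\ge cM^2-C>0 .
\]
This contradicts Lemma \ref{MP}(i).

\smallskip
\emph{Case (c).} Use Lemma \ref{lip}, Lemma \ref{MP}(iii) with $q=7/4$, and \eqref{L1}. They give
\[
M\le C+C\|f\|_{7/4}\le C+C\|f\|_1^{4/7}\|f\|_\infty^{3/7}\le C+CM^{6/7}.
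\]
Hence $M\le C$, and the proof is complete.
\end{proof}

\begin{rem}\rm
The reaction terms entered the proof only through \eqref{fest}. Theorem \ref{bdthm} therefore also holds when $a_i$ and $b_{ij}$ depend on $x$ and satisfy \eqref{H}.
\end{rem}

\section{Odd cycles and the full cross-diffusion limit}
We shall use the following observation twice. Since $\int_\Omega u_ir_i(U)=0$ and $u_i>0$,
\begin{equation}\label{zero}
\text{each function $r_i(U(x))$ vanishes somewhere in $\Omega$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{oddthm}]
By Theorem \ref{bdthm}, each $y_{ij}$ has oscillation at most $C$. If $C_*$ is large and $\|y_{ij}\|_\infty\ge C_*$, then $y_{ij}\ge C_*/2$ on $\Ob$. By \eqref{grad},
\[
|\nabla(\theta_i+\theta_j)|=\frac{|\nabla y_{ij}|}{y_{ij}}\le\frac{C}{C_*}\|f\|_\infty .
\]
Every vertex $i$ is the starting point of a closed walk of odd length at most $3n$. The alternating sum of $\theta_p+\theta_q$ over the successive edges $\{p,q\}$ of this walk equals $2\theta_i$. Since $U$ is bounded, it follows that
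\[
\|\nabla U\|_\infty\le C\|f\|_\infty/C_*.
\]
On the other hand, \eqref{zero} gives $\|f\|_\infty\le C\|\nabla U\|_\infty$. For $C_*$ large enough, these two inequalities force $\nabla U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limthm}]
After decreasing $\eta$, condition (b) of Theorem \ref{bdthm} holds for all $k$. We pass to subsequences freely, and convergence of functions is uniform on $\Ob$. By Theorem \ref{bdthm}, $U^k$ converges to a Lipschitz function $U=(u_1,\dots,u_n)$, the gradients of the $y_{ij}^k$ are bounded, and
\[
u_iu_j\equiv\tau_{ij}\qquad(i\ne j)
\]
for some constants $\tau_{ij}\ge0$.

\smallskip
\emph{Step 1: constant limits.} If $U$ is constant, then $r_i(U)=0$ for all $i$ by \eqref{zero}. Suppose that all its components were positive. Then the graph in Theorem \ref{oddthm} would be complete for large $k$. Since $n\ge3$, it would contain a triangle, and $U^k$ would be constant, contrary to our assumption. So (i) holds. From now on we assume that $U$ is not constant.

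\smallskip
\emph{Step 2: some $\tau_{ij}$ is positive.} Suppose that all $\tau_{ij}$ vanish. We may assume that $u_1\not\equiv0$. Then $u_1$ is not constant, since otherwise all other components would vanish. Let $x_0$ be a maximum point of $u_1$. Define $w_1^k$ by \eqref{w1}, where now $c_j=\gamma_{1j}/\gamma_{j1}$, and put
\[
q^k:=\sum_{j,l\ge2}c_jy_{jl}^k,\qquad Q^k:=(u_1^k)^2q^k .
\]
By \eqref{tri}, $Q^k$ is a fixed linear combination of the products $y_{1j}^ky_{1l}^k/k$. Therefore
\[
|\nabla Q^k|\le C\sum_{j\ge2}u_1^ku_j^k\to0.
\]

If $Q^k(x_0)\to\infty$, then also $q^k(x_0)\to\infty$. Both functions have bounded oscillation, so
\[
\frac{u_1^k(x)^2}{u_1^k(x_0)^2}=\frac{Q^k(x)}{Q^k(x_0)}\,\frac{q^k(x_0)}{q^k(x)}\to1 .
\]
This is impossible because $u_1$ is not constant. Hence $Q^k$ tends to a constant $Q\ge0$, and $w_1^k(x_0)$ is bounded.

By elliptic regularity, $w_1^k$ converges to a function $w_1\in C^2(\Ob)$ with
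\[
-\Delta w_1=f_1(U)-\sum_{j\ge2}c_jf_j(U)\quad\text{in }\Omega,\qquad\partial_\nu w_1=0\quad\text{on }\partial\Omega .
\]
Near $x_0$ we have $u_j=0$ for $j\ge2$, and $w_1=d_1u_1-Q/u_1^2$. Thus $w_1$ has a local maximum at $x_0$, and Lemma \ref{MP}(i) gives $u_1(x_0)\le a_1/b_{11}$. Consequently
\[
f_1(U)=u_1(a_1-b_{11}u_1)\ge0\qquad\text{on }\Ob.
\]
The integral of $f_1(U)$ is zero, so $u_1$ takes only the values $0$ and $a_1/b_{11}$. By continuity $u_1$ is constant, a contradiction.

\smallskip
\emph{Step 3: the remaining species are rare.} Renumber so that $\tau:=\tau_{12}>0$, and write $u=u_1$, $v=u_2$. Both functions are positive, and $u_j=\tau_{1j}/u$ for $j\ge2$. Hence $u$ is not constant. For $j\ge3$, the identity $\tau_{2j}=\tau\tau_{1j}/u^2$ then forces $\tau_{1j}=0$. Thus $U=V=(u,v,0,\dots,0)$.

Suppose that $k\|u_j^k\|_\infty\to\infty$ for some $j\ge3$. Since $y_{j1}^k$ and $y_{j2}^k$ have bounded oscillation, both tend to infinity uniformly, and the limit of their ratio is constant. But this limit is $\gamma_{j1}u^2/(\gamma_{j2}\tau)$, which is not constant. Therefore $ku_j^k$ is bounded for each $j\ge3$.

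\smallskip
\emph{Step 4: the limiting system.} For $j\ge3$ put
\[
\mu_j^k:=d_j+k\sum_{l\ne j}\gamma_{jl}u_l^k,
\]
so that $\phi_j^k=\mu_j^ku_j^k$ and $\mu_j^k/k\to g_j>0$. The function $\chi_j^k:=\phi_j^k/\|\phi_j^k\|_\infty$ satisfies
\[
-\Delta\chi_j^k=\chi_j^k\,r_j(U^k)/\mu_j^k=O(1/k),\qquad\partial_\nu\chi_j^k=0,\qquad\max\chi_j^k=1 .
\]
Hence $\chi_j^k\to1$. Multiplying this equation by $k$, integrating and passing to the limit gives $\int_\Omega r_j(V)/g_j=0$. By Step 3, $\|\phi_j^k\|_\infty$ tends to some $\zeta_j\ge0$, and so $ku_j^k\to\zeta_j/g_j$. Finally,
\begin{equation}\label{wk}
\phi_1^k-\sigma\phi_2^k=d_1u_1^k-\sigma d_2u_2^k+\sum_{j\ge3}(\gamma_{1j}u_1^k-\sigma\gamma_{2j}u_2^k)\,ku_j^k
\end{equation}
tends to the function $w$ in \eqref{wdef}. We pass to the limit in the equation for $\phi_1^k-\sigma\phi_2^k$ and in $\int_\Omega f_1(U^k)=0$. This yields \eqref{LS}, and the solution is classical by Schauder theory.
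\end{proof}

\section{Nonconstant solutions of the limiting system}
We now show that the rare species can be exactly of order $1/k$. Fix $n\ge2$, positive numbers $d_i$, $\gamma_{ij}$, $b_{ij}$, $a_1$, $a_2$, and any $\zeta_3,\dots,\zeta_n>0$. Suppose that $r_1=r_2=0$ at a point $(u^*,v^*,0,\dots,0)$ with $u^*,v^*>0$, and that
\begin{equation}\label{tur}
b_{11}b_{22}\ne b_{12}b_{21},\qquad
h^*:=(b_{12}+\sigma b_{21})u^*v^*-b_{11}(u^*)^2-\sigma b_{22}(v^*)^2>0 .
\end{equation}
For example, \eqref{tur} holds if $u^*=v^*=b_{11}=b_{22}=1$ and $b_{12}=b_{21}=2$. We multiply all reaction terms by a parameter $\Lambda>0$, and treat $\Lambda,a_3,\dots,a_n$ as unknowns.

\begin{thm}\label{exthm}
Assume \eqref{tur}, and suppose that $-\Delta$ with the Neumann condition has a simple positive eigenvalue. Then there are positive numbers $\Lambda,a_3,\dots,a_n$ for which \eqref{LS} has a nonconstant solution with the prescribed $\zeta_j$. Moreover, for all large $k$ there are parameters $\Lambda^k\to\Lambda$ and $a_j^k\to a_j$ $(j\ge3)$ for which \eqref{SKT}, \eqref{full} has a positive solution. These solutions converge to the solution of \eqref{LS} as in Theorem \ref{limthm}(ii).
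\end{thm}

\begin{proof}
Put $\epsilon=1/k$, $u_j=\epsilon v_j$ for $j\ge3$, $w=\phi_1-\sigma\phi_2$ and $p=\epsilon\phi_1$. By \eqref{wk}, the vector $(w,p,\phi_3,\dots,\phi_n)$ is a polynomial function of $(u_1,u_2,v_3,\dots,v_n,\epsilon)$. At $\epsilon=0$ we have $p=\gamma_{12}u_1u_2$ and $\phi_j=g_jv_j$.

Take as base point $\epsilon=0$, $(u_1,u_2)=(u^*,v^*)$ and $v_j=\zeta_j/g_j$. Let $w^*$ be the corresponding value of $w$, and put $\tau^*=u^*v^*$. Since $dw/du>0$ in \eqref{wdef}, the Jacobian with respect to $(u_1,u_2,v_3,\dots,v_n)$ is invertible there. We may therefore use $(w,p,\phi_3,\dots,\phi_n)$ as unknowns. We work in $C^{2+\beta}(\Ob)$, $0<\beta<1$, with the Neumann condition.

Let $Kg$ denote the solution with zero mean of $-\Delta Kg=g-\bar g$, $\partial_\nu Kg=0$. Consider the equations
\[
p=\gamma_{12}\tau+\epsilon\Lambda Kf_1,\qquad
\phi_j=\zeta_j+\epsilon\Lambda K(v_jr_j),\qquad
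\int_\Omega v_jr_j=0\qquad(j\ge3).
\]
At the base point the last of them gives $a_j=b_{j1}u^*+b_{j2}v^*>0$. The derivative with respect to $(p,\phi_j,a_j)$ is triangular and invertible there. By the implicit function theorem, these quantities are smooth functions of $(w,\tau,\Lambda,\epsilon)$ near $(w^*,\tau^*,\Lambda_*,0)$, for any fixed $\Lambda_*>0$. It remains to solve
\[
\mathcal F(w,\tau,\Lambda,\epsilon):=\Bigl(\Delta w+\Lambda(f_1-\sigma f_2),\ \int_\Omega f_1\Bigr)=0
\quad\text{in }C^\beta(\Ob)\times\R .
\]
Its zeros solve \eqref{LS} when $\epsilon=0$, and give positive solutions of \eqref{SKT} when $\epsilon>0$ is small.

We have $\mathcal F(w^*,\tau^*,\Lambda,0)=0$ for all $\Lambda$. Let $L_\Lambda$ be the derivative with respect to $(w,\tau)$ at this point. By the first condition in \eqref{tur}, $L_\Lambda$ is invertible on pairs of constants. For $\psi$ with zero mean,
\[
L_\Lambda(\psi,0)=(\Delta\psi+\Lambda h\psi,\,0),\qquad h:=\frac{h^*}{u^*}\Bigl(\frac{dw}{du}(u^*)\Bigr)^{-1}>0 .
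\]
Choose $\Lambda_*$ so that $\Lambda_*h$ is the simple eigenvalue, and let $\varphi$ be an eigenfunction. Then $L_{\Lambda_*}$ has kernel spanned by $(\varphi,0)$ and range $\{(g,t):\int_\Omega g\varphi=0\}$.

Following Crandall and Rabinowitz \cite{CR}, for $\int_\Omega\psi\varphi=0$ we set
\[
\mathcal G(\psi,\xi,\Lambda;s,\epsilon):=s^{-1}\mathcal F\bigl(w^*+s(\varphi+\psi),\,\tau^*+s\xi,\,\Lambda,\,\epsilon\bigr).
\]
For $\epsilon=0$ this map extends smoothly to $s=0$, where it equals $L_\Lambda(\varphi+\psi,\xi)$. Its derivative with respect to $(\psi,\xi,\Lambda)$ at $(0,0,\Lambda_*;0,0)$ is an isomorphism, because $(h\varphi,0)$ is not in the range of $L_{\Lambda_*}$. Hence, for small $s\ne0$, the map $\mathcal G(\,\cdot\,;s,0)$ has a zero at which this derivative is still an isomorphism. This zero gives a nonconstant solution of \eqref{LS}. Fixing $s$ and applying the implicit function theorem with respect to $\epsilon$ completes the proof.
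\end{proof}

\begin{rem}\rm
The odd cycles in Theorem \ref{oddthm} cannot be dispensed with. Take the solutions of Theorem \ref{exthm} for $n=2$, and split each of the two species into identical subspecies of equal density. This produces nonconstant solutions on any complete bipartite graph, with every density bounded below as $k\to\infty$.
\end{rem}

\end{document}
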